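# A pigeonhole proof of the Iosevich–Łaba theorem on separated distance sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich and Łaba proved that if a well-distributed subset of a normed plane has a separated distance set, then the unit ball is a polygon. We give a three-step proof that uses only the pigeonhole principle and the triangle inequality. It yields a formula for the norm and applies to some sets of density zero. Independently, we give a short Fourier-free proof of Kolountzakis's extension to all dimensions.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a bounded convex set with nonempty interior, symmetric about the origin, and let $\|\cdot\|$ be the norm it defines. Taking the closure does not change the norm, so we assume $K=\{x:\|x\|\le1\}$. All distances and diameters are measured in this norm. For $S\subset\mathbb R^d$ put
$$\Delta(S)=\{\|x-y\|:x,y\in S\}.$$
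The set $S$ is *well distributed* if, for some $C>0$, it meets every cube of side $C$. The set $\Delta(S)$ is *$\delta$-separated* if its distinct elements differ by at least $\delta$. It is *separated* if this holds for some $\delta>0$.

**Theorem 1** (Iosevich–Łaba [5, Theorem 0.1]). *If $S\subset\mathbb R^2$ is well distributed and $\Delta(S)$ is separated, then $K$ is a polygon with finitely many sides.*

### Previous work

I know of two earlier proofs.

- **The original proof** [5] adapts an argument of Moser [9]. It fixes two points of $S$ and counts points of $S$ in sectors of a large annulus. One count shows that every arc of $\partial K$ contains a segment, and a second bounds the number of sides. Both rest on a case analysis of the intersections of two homothetic convex curves. The journal version [6] needs only $\#(\Delta(S)\cap[0,T])=O(T)$. Konyagin and Łaba [8] developed this method and showed that no faster growth rate forces finitely many sides.

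- **Kolountzakis's proof** [7, Corollary 1] works in every dimension and needs only infinitely many gaps of a fixed length in $\Delta(S)$. It constructs measures on $\partial K$ whose Fourier transforms are small at infinity, and then applies Bourgain's multiscale method [2].

The special case $S=\mathbb Z^d$, $\Delta(S)\subset\mathbb Z$ is an older theorem of Thurston [10]; see also [3].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It is self-contained and needs no intersection lemma, case analysis, differentiability or measure theory.

The idea is to fix a finite set $F\subset S$ so crowded that every $s\in S$ is equidistant from two points $p,q\in F$. If $s$ is far away, this gives a very short chord of $\partial K$, parallel to $p-q$, near $s/\|s\|$. So the finitely many directions determined by $F$ supply a supporting line at every point of $\partial K$.

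Section 3 shows that the same proof covers the $O(T)$ hypothesis of [6] and gives an extension to sparse sets, which appears to be new. Section 4 gives a new elementary proof of Kolountzakis's corollary. Neither section is needed for Theorem 1.

Confining distances to a short interval by the triangle inequality is a classical device, used by Erdős [4] and also in [5]. The relation $\rho_v(x)=\|x\|$ that appears below is Birkhoff orthogonality [1].

## 2. Proof of Theorem 1

For $v\neq0$ let
$$\rho_v(x)=\min_{t\in\mathbb R}\|x-tv\|$$
be the distance from $x$ to the line $\mathbb Rv$. Clearly $\rho_v(x)\le\|x\|$. Also, $\rho_v$ is the absolute value of a linear form: if $w,v$ is a basis of $\mathbb R^2$, then $\rho_v(aw+bv)=|a|\rho_v(w)$.

**Step 1: choose a crowded set.** Let $\Delta(S)$ be $\delta$-separated. Taking a point of $S$ from each square of an $n\times n$ array of disjoint squares of side $C$ gives $n^2$ points with diameter $O(n)$. So we can fix a finite set $F\subset S$ with
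$$(\#F-1)\,\delta>\operatorname{diam}F.\tag{1}$$
Fix $R$ with $F\subset RK$, and define the seminorm
$$N(x)=\max_{p,q\in F,\ p\ne q}\rho_{p-q}(x)\ \le\ \|x\|.$$

**Step 2: pigeonhole.** Let $s\in S$. The numbers $\|s-p\|$, $p\in F$, belong to $\Delta(S)$ and differ from one another by at most $\operatorname{diam}F$. By (1) they cannot all be distinct. Thus $\|s-p\|=\|s-q\|$ for some $p\neq q$ in $F$.

The function $z\mapsto\|s-z\|$ is convex and takes equal values at $p$ and $q$. Its minimum over the whole line $pq$ is therefore attained at a point $m$ of the segment $[p,q]$. This says that $\rho_{p-q}(s-m)=\|s-m\|$. Since $\|m\|\le R$,
$$N(s)\ \ge\ N(s-m)-N(m)\ \ge\ \|s-m\|-\|m\|\ \ge\ \|s\|-2R.\tag{2}$$

**Step 3: rescale.** Given $x\in\mathbb R^2$, choose $s_k\in S$ with $s_k=kx+O(1)$. Apply (2) to $s_k$, divide by $k$, and let $k\to\infty$. This gives $N(x)\ge\|x\|$. Hence
$$\|x\|=\max_{p,q\in F,\ p\ne q}\rho_{p-q}(x)\qquad\text{for all }x\in\mathbb R^2.\tag{3}$$
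So the bounded set $K$ is the intersection of the finitely many strips $\{\rho_{p-q}\le1\}$, and is a polygon. ∎

## 3. Two extensions with the same proof

### Sparse sets

Well-distribution was used only to find $F$ and to reach infinity in every direction.

**Theorem 2.** *Let $S\subset\mathbb R^2$ have a $\delta$-separated distance set. Suppose that*

*(a) some finite set $F\subset S$ satisfies (1);*

*(b) every unit vector is a limit of vectors $s_k/\|s_k\|$ with $s_k\in S$ and $\|s_k\|\to\infty$.*

*Then (3) holds. In particular, $K$ is a polygon with at most $\#F(\#F-1)$ sides, each parallel to a line through two points of $F$.*

*Both (a) and (b) hold whenever $\operatorname{dist}(x,S)=o(\|x\|^{1/2})$ as $\|x\|\to\infty$.*

*Proof.* Step 2 is unchanged. Divide (2) by $\|s\|$ and use (b). This gives $N(u)\ge1$ for every unit vector $u$, which proves (3).

Now assume $\operatorname{dist}(x,S)=o(\|x\|^{1/2})$. Choosing $s_k=ku+o(k)$ in $S$ gives (b).

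For (a), note that $0\in\Delta(S)$, so distinct points of $S$ are at least $\delta$ apart. Hence $F=S\cap 2TK$ is finite. Fix $\eta>0$. For large $T$, the sets $p+\eta\sqrt T\,K$, $p\in F$, cover $TK$. Comparing areas gives $\#F\ge T/\eta^2$, while $\operatorname{diam}F\le4T$. So (1) holds if $\eta^2=\delta/5$ and $T$ is large. ∎

Unlike the hypotheses in [5, 6, 7], these conditions allow $S$ to have density zero.

To illustrate (3), take $S=\mathbb Z^2$ and $\|x\|=\max(|x_1|,|x_2|,|x_1+x_2|)$. Then $\delta=1$, and $F=\{(0,0),(1,0),(0,1)\}$ has diameter $1$, so (1) holds. The three directions determined by $F$ are exactly those of the six sides of $K$.

### Linearly many distances

**Proposition 3** (see [6, 7]). *Let $S\subset\mathbb R^2$ be well distributed. If there is $A\ge1$ such that $\#(\Delta(S)\cap[0,T])\le AT$ for arbitrarily large $T$, then $K$ is a polygon with finitely many sides.*

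*Proof.* Choose $r$ so that every point of the plane is within $r$ of a point of $S$. By the count in Step 1, there are $R\ge\max(r,1)$ and a finite set $F\subset S\cap RK$ with $\#F>5AR$. Define $N$ as before.

Consider the disjoint intervals $[t-2R,t+2R]$ for $t=5R,10R,15R,\dots$. Infinitely many of them contain fewer than $\#F$ elements of $\Delta(S)$. Otherwise we would have
$$\liminf_{T\to\infty}\frac{\#(\Delta(S)\cap[0,T])}{T}\ge\frac{\#F}{5R}>A.$$

Fix a unit vector $u$. For each such $t$, choose $s\in S$ within $r$ of $tu$. All the numbers $\|s-p\|$, $p\in F$, lie in $[t-2R,t+2R]$, so two coincide. Hence (2) holds for $s$. Dividing by $t$ and letting $t\to\infty$ gives $N(u)\ge1$, which proves (3). ∎

## 4. All dimensions without Fourier analysis

**Theorem 4** (Kolountzakis [7, Corollary 1]). *Let $S\subset\mathbb R^d$ be well distributed, where $d\ge2$. Suppose there are $\varepsilon>0$ and numbers $t_k\to\infty$ with $\operatorname{dist}(t_k,\Delta(S))\ge2\varepsilon$. Then $K$ is a polytope.*

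As in [7], we thicken $S$ and use many normal directions of $K$. We replace the Fourier analysis by a direct second-moment estimate. Linearising the norm at infinity is familiar from Busemann functions and from proofs of Thurston's theorem such as [3]. We use the standard fact that a convex function on $\mathbb R^d$ is differentiable almost everywhere.

*Proof.* Let $G$ be the set of linear forms that occur as derivatives of the norm at unit vectors. If $f$ is the derivative at $x\ne0$, then it is also the derivative at $x/\|x\|$. Moreover $f(x)=\|x\|$, and $|f(y)|\le\|y\|$ for all $y$.

If $G$ is finite, it follows that $\|x\|=\max_{f\in G}|f(x)|$ on a dense set, hence everywhere, and $K$ is a polytope. Every element of $G$ has dual norm $1$, so proportional elements agree up to sign. It therefore suffices to bound the number of pairwise non-proportional elements of $G$.

Choose $r>0$ so that every point is within $r$ of a point of $S$. Put $U=\{x:\operatorname{dist}(x,S)<\varepsilon\}$, and let $B_T$ be the Euclidean ball of radius $T$ about the origin. Since $S$ is well distributed, there is $\gamma>0$ with $|U\cap B_T|\ge\gamma|B_T|$ for all large $T$.

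**Each derivative gives regularly spaced empty slabs.** Let $f\in G$ be the derivative at the unit vector $u$, and let $a\in\mathbb R$. Choose
$$s_k=(t_k+a)u+e_k\in S,\qquad \|e_k\|\le r.$$
Pass to a subsequence along which $e_k\to e$, and put $b=a+f(e)$. Then $|b-a|\le r$. For each fixed $p\in S$, differentiability at $u$ gives
$$\|s_k-p\|-t_k=t_k\left(\Big\|u+\frac{au+e_k-p}{t_k}\Big\|-1\right)\longrightarrow b-f(p).$$
Hence $|b-f(p)|\ge2\varepsilon$ for all $p\in S$, and so $f(U)$ misses $(b-\varepsilon,b+\varepsilon)$.

Partition $\mathbb R$ into blocks of length $2r+2\varepsilon$. Taking $a$ to be the midpoint of a block, we find inside it an interval of length $2\varepsilon$ that misses $f(U)$. Choose one such interval in each block. Define $g_f=-r/\varepsilon$ on these intervals and $g_f=1$ elsewhere.

The integral of $g_f$ over each block is zero, so its integrals over bounded intervals are uniformly bounded. The function $h_f=g_f\circ f$ satisfies
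$$h_f=1\ \text{ on }U,\qquad |h_f|\le M:=\max(1,r/\varepsilon).$$

**Different directions are almost orthogonal.** If $f,f'\in G$ are not proportional, choose $v$ with $f(v)=1$ and $f'(v)=0$. On any segment parallel to $v$, the function $h_{f'}$ is constant and the integral of $h_f$ is $O(1)$. By Fubini's theorem,
$$\int_{B_T}h_fh_{f'}=O(T^{d-1}).$$

Now fix pairwise non-proportional $f_1,\dots,f_n\in G$. For large $T$,
$$n^2\gamma|B_T|\le\int_{B_T}\Big(\sum_{i=1}^n h_{f_i}\Big)^2\le nM^2|B_T|+O(T^{d-1}).$$
Dividing by $|B_T|$ and letting $T\to\infty$ gives $n\le M^2/\gamma$. ∎

## References

[1] G. Birkhoff, Orthogonality in linear metric spaces, *Duke Math. J.* 1 (1935), 169–172.

[2] J. Bourgain, A Szemerédi type theorem for sets of positive density in $\mathbb R^k$, *Israel J. Math.* 54 (1986), 307–316.

[3] M. de la Salle, On norms taking integer values on the integer lattice, arXiv:1604.01578 (2016).

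[4] P. Erdős, Integral distances, *Bull. Amer. Math. Soc.* 51 (1945), 996.

[5] A. Iosevich and I. Łaba, Discrete subsets of $\mathbb R^2$ and the associated distance sets, arXiv:math/0203162 (2002).

[6] A. Iosevich and I. Łaba, Distance sets of well-distributed planar point sets, *Discrete Comput. Geom.* 31 (2004), 243–250.

[7] M. N. Kolountzakis, Distance sets corresponding to convex bodies, *Geom. Funct. Anal.* 14 (2004), 734–744; arXiv:math/0303212.

[8] S. Konyagin and I. Łaba, Distance sets of well-distributed planar sets for polygonal norms, *Israel J. Math.* 152 (2006), 157–179; arXiv:math/0405017.

[9] L. Moser, On the different distances determined by $n$ points, *Amer. Math. Monthly* 59 (1952), 85–91.

[10] W. P. Thurston, A norm for the homology of 3-manifolds, *Mem. Amer. Math. Soc.* 59 (1986), no. 339, 99–130.
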